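# Clique factors in graphs with sublinear ℓ-independence number: the threshold for all r and ℓ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nenadov and Pehova asked which minimum degree forces a $K_r$-factor in an $n$-vertex graph whose $\ell$-independence number is $o(n)$. We show that for all $r\ge\ell\ge2$ the answer is
$$\Big(\max\Big\{1-\frac{\ell}{r},\ \frac1{2-\varrho_\ell(r-1)}\Big\}+o(1)\Big)n,$$
where $\varrho_\ell(r-1)$ is the Ramsey–Turán density of $K_{r-1}$. This removes the hypothesis $\ell\ge 3r/4$ from a theorem of Chang, Han, Kim, Wang and Yang, and answers a question of Han, Hu, Wang and Yang. We also show that the threshold for an almost perfect $K_r$-tiling is $(1-\ell/r+o(1))n$.

## 1. Introduction

A *$K_r$-tiling* of a graph $G$ is a family of vertex-disjoint copies of $K_r$. It is a *$K_r$-factor* if it covers $V(G)$. The *$\ell$-independence number* $\alpha_\ell(G)$ is the largest size of a vertex set that contains no $K_\ell$.

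Let $\mathrm{RT}_\ell(n,K_q,m)$ be the maximum number of edges in an $n$-vertex $K_q$-free graph with $\alpha_\ell\le m$, taken to be $0$ if there is no such graph. The *Ramsey–Turán density* is
$$\varrho_\ell(q)=\lim_{\alpha\to0}\lim_{n\to\infty}\mathrm{RT}_\ell(n,K_q,\alpha n)\Big/\binom n2 .$$
The limits exist [4], and $\varrho_\ell(q)<1$ by Turán's theorem.

Nenadov and Pehova [13] asked, for $r\ge \ell\ge2$, for the best minimum degree condition that forces a $K_r$-factor when $r\mid n$ and $\alpha_\ell(G)=o(n)$.

### Previous results

The asymptotic threshold for $\delta(G)/n$ was known in the following cases.

| Range | Threshold | Authors |
|---|---|---|
| $\ell=2$, $r=3$ | $1/2$ | Balogh, Molla, Sharifzadeh [1] |
| $r=\ell+1$ | $1/2$ | Nenadov, Pehova [13] |
| $\ell=2$, $r\ge4$ | $1-2/r$ | Knierim, Su [8] |
| $3r/4\le \ell<r$ | $1/(2-\varrho_\ell(r-1))$ | Chang, Han, Kim, Wang, Yang [2] |
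| $r=\ell+2$ | $1/2$ | Chen, Han, Yang [3] |

For each fixed $\ell\ge3$, these results cover only finitely many $r$. Put
$$\delta^*(r,\ell)=\max\Big\{1-\frac\ell r,\ \frac1{2-\varrho_\ell(r-1)}\Big\}.$$
Han, Hu, Wang and Yang [7] asked whether $\delta(G)\ge(\delta^*(r,\ell)+o(1))n$ always suffices. They proved that it does under the stronger assumption $\alpha_\ell(G)\le n^{1-\omega(n)\log^{-\lambda}n}$, where $\lambda=1/\lfloor r/\ell+1\rfloor$ and $\omega(n)\to\infty$. Chen, Han and Yang [3] singled out $(r,\ell)=(6,3)$ as the next open case of the original problem.

### New results

We answer the question for all $r$ and $\ell$.

**Theorem 1.** *Let $r\ge\ell\ge2$ and $\mu>0$. There is $\alpha>0$ such that, for all sufficiently large $n$ divisible by $r$, every $n$-vertex graph $G$ with*
$$\delta(G)\ge(\delta^*(r,\ell)+\mu)n\quad\text{and}\quad\alpha_\ell(G)\le\alpha n$$
*has a $K_r$-factor. The constant $\delta^*(r,\ell)$ cannot be decreased.*

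For almost perfect tilings the Ramsey–Turán term disappears.

**Theorem 2.** *Let $r\ge\ell\ge2$ and $\mu,\eta>0$. There is $\alpha>0$ such that, for all sufficiently large $n$, every $n$-vertex graph $G$ with $\delta(G)\ge(1-\ell/r+\mu)n$ and $\alpha_\ell(G)\le\alpha n$ has a $K_r$-tiling covering all but at most $\eta n$ vertices. For $r>\ell$, the constant $1-\ell/r$ cannot be decreased.*

Theorem 2 improves on [2] even when $\ell\ge3r/4$, since the corresponding lemma there assumes $\delta(G)\ge(1/2+\mu)n$. In both theorems the upper bound is the new part. The lower-bound constructions are known, and we recall them in Section 5.

Determining $\varrho_\ell(q)$ in general is a separate open problem. Known results about it give the following.

**Corollary 3.** *Let $t\ge1$ be an integer.*

1. *If $\ell\ge4$, then $\delta^*(r,\ell)=1/(2-\varrho_\ell(r-1))$ for every $r\ge\ell$. Thus the formula of [2] holds with no upper bound on $r$.*
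2. *$\delta^*(t\ell+2,\ell)=\frac t{t+1}$ for every $\ell\ge2$.*
3. *$\delta^*(3t+3,3)=\frac{5t+1}{5t+6}$ and $\delta^*(4t+3,4)=\frac{7t+1}{7t+8}$. In particular, the threshold for $(r,\ell)=(6,3)$ is $6/11$.*

### Method

We use regularity and absorption. Several ingredients come from earlier work:

- the absorbing lemma of [13], which rests on Montgomery's templates [12];
- reachability and its use in lattice-based absorption [6, 11];
- the idea from [2] of building absorbers outside a small exceptional set;
- weighted reduced graphs, which are standard in Ramsey–Turán theory [4, 10].

The new ingredient is a family of *admissible vectors*, which describe ways of distributing a clique among the clusters of a regular partition. The family is closed under an affine map that corresponds to adding a $K_\ell$ to a clique and deleting the old vertices not joined to all of it.

A separation argument then gives a perfect fractional $K_r$-tiling (Lemma 5). An eigenvalue argument gives a $K_{r+1}$ across every cut of the reduced graph (Lemma 6). Lemma 9 turns these vectors into cliques, extending the two-cluster embedding argument of [2].

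## 2. Admissible vectors

Throughout this section, $(d_{ij})$ is a symmetric $k\times k$ matrix with entries in $[0,1]$ and zero diagonal. Put $m_{ij}=1-d_{ij}$, so that $m_{ii}=1$. Let $\Delta$ satisfy
$$\sum_{j=1}^k m_{ij}\le\Delta\qquad\text{for all } i\in[k].\tag{1}$$
For $x\in\mathbb R^k_{\ge0}$ write $|x|=\sum_i x_i$. Let $\mathbf 1$ be the all-ones vector.

Call $x\in\mathbb R_{\ge0}^k$ **admissible** if there is an ordering $i_1,\dots,i_k$ of $[k]$ such that
$$x_{i_t}\le\prod_{q<t}d_{i_qi_t}\qquad\text{for all }t\in[k],\tag{2}$$
where the empty product is $1$. The set $\mathcal A$ of admissible vectors is a finite union of compact boxes. It contains the unit vectors, and $0\le y\le x\in\mathcal A$ implies $y\in\mathcal A$.

For $i\in[k]$ define an affine map $T_i$ by
$$(T_ix)_i=1,\qquad (T_ix)_j=d_{ij}x_j\quad(j\ne i).$$
Then $T_i(\mathcal A)\subseteq\mathcal A$. Indeed, moving $i$ to the front of the ordering either leaves the bound (2) for a coordinate $j\neq i$ unchanged or multiplies it by $d_{ij}$.

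Since $m_{ii}=1$, every $w\in\mathbb R^k$ satisfies
$$\langle w,T_ix\rangle=\langle w,x\rangle+w_i-\sum_j m_{ij}w_jx_j.\tag{3}$$

**Lemma 4.** *Let $\emptyset\ne A\subseteq[k]$, and put $h_j=\sum_{i\in A}m_{ij}$ for $j\in A$. For every $g\in\mathbb R^k$ there is $y\in\mathcal A$, supported in $A$, with*
$$\langle g,y\rangle\ge\sum_{j\in A}g_j/h_j.$$
*In particular, for every $g\ge0$ there is $y\in\mathcal A$ with $\langle g,y\rangle\ge|g|/\Delta$.*

*Proof.* Let $P$ be the convex hull of the admissible vectors supported in $A$. It is compact, and the affine map $T=|A|^{-1}\sum_{i\in A}T_i$ sends $P$ into itself. For $j\in A$ we have
$$(Tx)_j=\frac1{|A|}+\Big(1-\frac{h_j}{|A|}\Big)x_j,\qquad 1\le h_j\le|A|.$$
So the iterates of $T$, started at $0$, converge to the vector whose coordinates are $1/h_j$ on $A$ and $0$ elsewhere. This vector lies in $P$, which gives the first assertion. For the second, take $A=[k]$ and use (1). ∎

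**Lemma 5.** *If $0<\tau<k/\Delta$, then $(\tau/k)\mathbf 1$ is a convex combination of admissible vectors $x$ with $|x|=\tau$.*

*Proof.* Let $\mathcal A'=\{x\in\mathcal A:|x|\le\tau\}$. Its convex hull $P$ is a polytope containing $0$ and a positive multiple of each unit vector. Let $c$ be maximal with $c\mathbf 1\in P$. Then $0<c\le\tau/k$.

By maximality, some defining inequality $\langle w,x\rangle\le b$ of $P$ is tight at $c\mathbf 1$ and has $\langle w,\mathbf 1\rangle>0$. Then $b>0$, and we rescale so that $b=1$. Let $w_i$ be the largest coordinate of $w$. Since $c\langle w,\mathbf 1\rangle=1$,
$$w_i\ge\frac1{ck}.\tag{4}$$

Write $c\mathbf 1=\sum_x\lambda_xx$ as a convex combination of members of $\mathcal A'$, with all $\lambda_x>0$. Every $x$ that occurs satisfies $\langle w,x\rangle=1$. Moreover,
$$\sum_x\lambda_x\sum_jm_{ij}x_j=c\sum_jm_{ij}\le\frac{\tau\Delta}k<1.$$
So some $x$ that occurs has $\sigma:=1-\sum_jm_{ij}x_j>0$. Put $y=T_ix\in\mathcal A$. By (3) and the choice of $i$,
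$$|y|=|x|+\sigma\le\tau+\sigma,\qquad\langle w,y\rangle\ge1+\sigma w_i.$$
The first inequality shows that $\frac{\tau}{\tau+\sigma}y\in\mathcal A'$, so $\langle w,y\rangle\le1+\sigma/\tau$. The second then gives $w_i\le1/\tau$. By (4), $c\ge\tau/k$, and hence $c=\tau/k$.

Finally, $\sum_x\lambda_x|x|=\tau$ and each $|x|\le\tau$, so every $x$ that occurs has $|x|=\tau$. ∎

**Lemma 6.** *Suppose $k>2\Delta$. For every partition $[k]=A\cup B$ into nonempty sets, there is $x\in\mathcal A$ with $|x|\ge k/\Delta$ whose support meets both $A$ and $B$.*

*Proof.* Let $a=|A|$ and $b=|B|$. We may assume $a\le b$, so $b>\Delta$. For $j\in A$ put $h_j=\sum_{i\in A}m_{ij}$, and let $H=\sum_{j\in A}h_j$.

**Case 1: $H\le a^2\Delta/k$.** By Cauchy–Schwarz, $\sum_{j\in A}1/h_j\ge a^2/H\ge k/\Delta$. By (1), each $j\in A$ has $\sum_{i\in B}d_{ij}\ge b-\Delta+h_j$. Therefore
$$\sum_{i\in B}\sum_{j\in A}\frac{d_{ij}}{h_j}\ge(b-\Delta)\frac k\Delta+a=b\Big(\frac k\Delta-1\Big).$$
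Choose $i\in B$ with $\sum_{j\in A}d_{ij}/h_j\ge k/\Delta-1$. Lemma 4 gives $y\in\mathcal A$, supported in $A$, with
$$\sum_jd_{ij}y_j\ge k/\Delta-1>0.$$
Then $x=T_iy$ is as required.

**Case 2: $H>a^2\Delta/k$.** Put $s_j=\Delta-\sum_{p\in[k]}m_{pj}\ge0$ for $j\in[k]$. Define the nonnegative matrices
$$M_A=(m_{ij})_{i,j\in A},\qquad C=(m_{ij})_{i\in A,\,j\in B},\qquad M_B=(m_{ij})_{i,j\in B}+\operatorname{diag}(s_j)_{j\in B}.$$
Let $E$ be the sum of the entries of $C$. By (1), $E\le a\Delta-H<ab\Delta/k$. The entries of $M_A$ sum to $H>a^2\Delta/k$, and those of $M_B$ sum to $b\Delta-E>b^2\Delta/k$.

Let $\lambda_A,\lambda_B$ be the largest eigenvalues of the symmetric matrices $M_A,M_B$. The Rayleigh quotients of the all-ones vectors give $\lambda_A>a\Delta/k$ and $\lambda_B>b\Delta/k$. Thus
$$\lambda:=\lambda_A+\lambda_B>\Delta.$$
By Perron–Frobenius, there are corresponding nonzero nonnegative eigenvectors $\varphi,\psi$. They satisfy
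$$\varphi^{\mathsf T}(M_AC+CM_B-\lambda C)\psi=0.$$
So the matrix in parentheses has a nonnegative entry. That is, there are $i\in A$ and $j\in B$ with
$$\sum_{p\in[k]}m_{ip}m_{pj}+s_jm_{ij}\ge\lambda m_{ij}.\tag{5}$$
The left side of (5) is at most $\sum_pm_{pj}+s_j=\Delta<\lambda$. Hence $m_{ij}<1$, that is, $d_{ij}>0$.

Using (5) again, together with $s_i\ge0$ and $s_j\ge s_jm_{ij}$, we get
$$\sum_pd_{ip}d_{jp}=k-2\Delta+s_i+s_j+\sum_pm_{ip}m_{pj}\ge k-2\Delta+\Delta m_{ij}.$$
By Lemma 4, there is $y\in\mathcal A$ with $\sum_pd_{ip}d_{jp}y_p\ge k/\Delta-2+m_{ij}$. The admissible vector $x=T_iT_jy$ has $x_i=1$ and $x_j=d_{ij}>0$, and
$$|x|=1+d_{ij}+\sum_pd_{ip}d_{jp}y_p\ge k/\Delta.\qquad∎$$

Now fix $r\ge\ell\ge2$. A **pattern** is a vector $z\in\mathbb Z_{\ge0}^k$ for which there is $x\in\mathcal A$ with $z_i\le\lceil\ell x_i\rceil$ for all $i$. Its *size* is $|z|$. Let $\Gamma$ be the graph on $[k]$ in which distinct $i,j$ are adjacent if some pattern $z$ of size $r+1$ has $z_i,z_j>0$.

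**Proposition 7.** *Suppose $\Delta<\ell k/r$.*

*(a) The vector $\mathbf 1$ is a nonnegative linear combination of patterns of size $r$.*

*(b) If also $\Delta<k/2$, then $\Gamma$ is connected.*

*Proof.* (a) Apply Lemma 5 with $\tau=r/\ell$. For each $x$ obtained, $\ell x$ lies in the polytope
$$\{y:\ 0\le y_i\le\lceil\ell x_i\rceil\text{ for all }i,\ |y|=r\}.$$
A vertex of this polytope has at most one coordinate strictly between its two bounds. Since $r$ is an integer, that coordinate is an integer too. So every vertex is a pattern of size $r$, and (a) follows.

(b) Given a partition of $[k]$ into nonempty sets $A,B$, take $x$ from Lemma 6. The pattern $(\lceil\ell x_i\rceil)_i$ has size at least $\ell k/\Delta>r$. Decrease its coordinates until its size is $r+1$, keeping a positive coordinate in each of $A$ and $B$. This gives an edge of $\Gamma$ between $A$ and $B$. ∎

## 3. Embedding patterns and almost perfect tilings

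Fix $r\ge\ell\ge2$ and $\mu>0$. We may assume $\mu\le1$. Put
$$\zeta=\mu/8,\qquad\theta=2^{-\ell}\zeta,$$
and let $\varepsilon>0$ be any constant with
$$20r\sqrt\varepsilon\le\theta^r.\tag{6}$$
Note that $\theta^r\le\zeta^2\le\zeta$.

**Lemma 8.** *There is $N=N(\varepsilon)$ with the following property. Let $\delta_0\ge0$, let $n$ be large, and let $G$ be an $n$-vertex graph with $\delta(G)\ge(\delta_0+\mu)n$. Then there is a partition $V(G)=V_0\cup V_1\cup\dots\cup V_k$ with*
$$k\le N,\qquad |V_0|\le\varepsilon n,\qquad |V_1|=\dots=|V_k|=L\ge \frac n{2N},$$
*and a symmetric matrix $(d_{ij})\in[0,1]^{k\times k}$ with zero diagonal, such that:*

* **(P1)** *Condition (1) holds with $\Delta=(1-\delta_0-\mu/2)k$.*
* **(P2)** *If $d_{ij}>0$, and $X\subseteq V_i$ and $Y\subseteq V_j$ have size at least $\varepsilon L$, then $e(X,Y)\ge(d_{ij}+\zeta)|X||Y|$.*
* **(P3)** *If $d_{ij}>0$ and $Y\subseteq V_j$ has size at least $\varepsilon L$, then all but at most $\varepsilon L$ vertices of $V_i$ have at least $(d_{ij}+\zeta)|Y|$ neighbours in $Y$.*

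*Proof.* The degree form of the regularity lemma [9, Theorem 1.10] gives a partition with the stated sizes and a spanning subgraph $G'$ such that:

- $\delta(G')\ge\delta(G)-(\zeta+\varepsilon)n$;
- each $V_i$ with $i\ge1$ is independent in $G'$;
- each pair $(V_i,V_j)$ with $1\le i<j\le k$ is $\varepsilon$-regular in $G'$.

Let $p_{ij}$ be the density of $(V_i,V_j)$ in $G'$, with $p_{ii}=0$. Put $d_{ij}=\max\{0,p_{ij}-2\zeta\}$.

Counting the edges of $G'-V_0$ that meet $V_i$ gives
$$L^2\sum_jp_{ij}\ge L(\delta_0+7\zeta-2\varepsilon)n\ge(\delta_0+6\zeta)kL^2.$$
Hence $\sum_jd_{ij}\ge(\delta_0+4\zeta)k$, which is (P1). If $d_{ij}>0$, then $p_{ij}-\varepsilon\ge d_{ij}+\zeta$, so regularity gives (P2). If (P3) failed, the vertices with too few neighbours in $Y$ would form a set $X$ violating (P2). ∎

**Lemma 9.** *In the setting of Lemma 8, suppose $\alpha_\ell(G)<\varepsilon L$. Let $z$ be a pattern of size at most $r+1$, and let $X_i\subseteq V_i$ satisfy $|X_i|\ge\sqrt\varepsilon L$ for $i\in[k]$. Then $G$ has a clique consisting of exactly $z_i$ vertices from each $X_i$.*

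*Proof.* Let $x\in\mathcal A$ witness that $z$ is a pattern. Relabel the support of $z$ as $1,\dots,s$, following an ordering that witnesses (2) for $x$. Then $s\le r+1$. Omitting factors from the products in (2) cannot decrease them, so
$$1\le z_t\le\Big\lceil\ell\prod_{q<t}d_{qt}\Big\rceil\qquad(t\in[s]).\tag{7}$$
In particular, $d_{qt}>0$ whenever $q<t\le s$.

We choose vertices from $X_t$ for $t=s,s-1,\dots,1$, shrinking the remaining sets as we go. At the start of step $t$, each of $X_1,\dots,X_t$ will be completely joined to all vertices already chosen, and will have size at least $\theta^{s-t}\sqrt\varepsilon L$. By (6), this size is at least $(r+1)\varepsilon L$.

Consider step $t$. By (P3), all but at most $r\varepsilon L$ vertices of $X_t$ have at least $(d_{qt}+\zeta)|X_q|$ neighbours in $X_q$ for every $q<t$. There are at least $\varepsilon L>\alpha_\ell(G)$ such vertices, so they contain an $\ell$-clique $K$.

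For each $q<t$, partition $X_q$ into at most $2^\ell$ classes according to neighbourhoods in $K$. Let $X_q'$ be the union of the classes of size at least $\theta|X_q|$. Then $|X_q\setminus X_q'|\le\zeta|X_q|$. So $X_q'$ is nonempty, and each vertex of $K$ has at least $d_{qt}|X_q|\ge d_{qt}|X_q'|$ neighbours in $X_q'$.

Choose $y_q\in X_q'$ uniformly and independently for $q<t$. The expected number of vertices of $K$ adjacent to every $y_q$ is at least $\ell\prod_{q<t}d_{qt}$. The number of such vertices is an integer, so by (7) some choice gives at least $z_t$ of them.

Add $z_t$ of these vertices to the clique, and replace each $X_q$, $q<t$, by the class containing $y_q$. This class is completely joined to the new vertices and has size at least $\theta|X_q|$. The process can therefore continue. ∎

**Proof of the upper bound in Theorem 2.** Choose $\varepsilon$ satisfying (6) and $3\sqrt\varepsilon\le\eta$. Choose $0<\alpha<\varepsilon/(2N)$. Apply Lemma 8 with $\delta_0=1-\ell/r$. Then $\alpha_\ell(G)<\varepsilon L$ and $\Delta<\ell k/r$.

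By Proposition 7(a), we can write $\mathbf 1=\sum_z\lambda_zz$ with $\lambda_z\ge0$, where $z$ ranges over the at most $N^r$ patterns of size $r$. For each $z$, greedily choose $\lfloor(1-\sqrt\varepsilon)\lambda_zL\rfloor$ cliques with pattern $z$, keeping all chosen cliques disjoint.

These cliques require at most $(1-\sqrt\varepsilon)L$ vertices of each $V_i$ in total. So at every step Lemma 9 applies to the sets of unused vertices. For large $n$, the number of uncovered vertices is at most
$$\varepsilon n+\sqrt\varepsilon n+rN^r\le\eta n.\qquad∎$$

## 4. Perfect tilings

For an $r$-set $S$ of vertices, an *$(S,t)$-absorber* is a set $A_S$ of $rt$ vertices, disjoint from $S$, such that both $A_S$ and $A_S\cup S$ induce graphs with $K_r$-factors. We use the following result of Nenadov and Pehova [13], in the formulation given in [2].

**Lemma 10.** *For all integers $r\ge2$, $t\ge1$ and all $\gamma>0$, there is $\xi>0$ such that the following holds for large $n'$. Let $F$ be an $n'$-vertex graph in which every $r$-set $S$ has at least $\gamma n'$ pairwise disjoint $(S,t)$-absorbers. Then there is $A\subseteq V(F)$ with $|A|\le\gamma n'$ such that $F[A\cup R]$ has a $K_r$-factor whenever $R\subseteq V(F)\setminus A$, $|R|\le\xi n'$, and $r$ divides $|A\cup R|$.*

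We prove a slightly more general form of Theorem 1, which isolates the only use of the Ramsey–Turán density.

**Theorem 11.** *Let $r\ge\ell\ge2$, $\rho\in[0,1)$ and $\mu>0$. Put $\delta_0=\max\{1-\ell/r,\ 1/(2-\rho)\}$. There is $\alpha>0$ such that the following holds for all large $n$ divisible by $r$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(\delta_0+\mu)n$ and $\alpha_\ell(G)\le\alpha n$. Suppose that*

$(\ast)$ *every $Z\subseteq V(G)$ with $|Z|\ge\alpha n$ and $2e(G[Z])\ge(\rho+\mu/2)|Z|^2$ contains a $K_{r-1}$.*

*Then $G$ has a $K_r$-factor.*

*Proof.* Take $\zeta,\varepsilon,N$ as in Section 3. Put
$$t=3Nr,\qquad\gamma=\frac{\varepsilon}{2Nrt},$$
and let $\xi$ be given by Lemma 10. Choose $0<\alpha<\varepsilon/(2N)$ so small that Theorem 2 holds with $\mu/2,\xi,2\alpha$ in place of $\mu,\eta,\alpha$.

Apply Lemma 8 to $G$. Then $\alpha n<\varepsilon L$, so Lemma 9 is available. Since $\delta_0\ge\max\{1/2,\,1-\ell/r\}$, both parts of Proposition 7 apply. Also, $1/(2-\rho)\le\delta_0<1$ gives
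$$1-\frac{1-\delta_0-\mu/2}{\delta_0}=2-\frac1{\delta_0}+\frac{\mu}{2\delta_0}\ge\rho+\frac\mu2.\tag{8}$$

**Step 1: removing atypical vertices.** Fix $i\in[k]$. For $(u,v)\in V_i\times V_i$, call $j\in[k]$ *bad* for $(u,v)$ if
$$d_{ij}>0\quad\text{and}\quad|N_G(u)\cap N_G(v)\cap V_j|<\zeta^2L.$$
Apply (P3) first with $Y=V_j$, and then with $Y=N_G(u)\cap V_j$ for each $u$ that has at least $\zeta L$ neighbours in $V_j$. This shows that each $j$ is bad for at most $2\varepsilon L^2$ ordered pairs.

Call $(u,v)$ *good* if at most $\sqrt\varepsilon k$ indices are bad for it. This relation is symmetric, and at most $2\sqrt\varepsilon L^2$ pairs in $V_i\times V_i$ are not good.

Let $U_i$ consist of those $u\in V_i$ that form a good pair with at least $3L/4$ vertices of $V_i$. Put $U=\bigcup_{i\in[k]}U_i$. Then
$$|V_i\setminus U_i|\le8\sqrt\varepsilon L,\qquad|V(G)\setminus U|\le9\sqrt\varepsilon n.$$

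**Step 2: building blocks.** We claim that the following hold for every vertex set $W$ with $|W|\le2\varepsilon L$.

* **(a)** If $u,v\in U_i$, then some $c\in U_i\setminus W$ forms a good pair with both $u$ and $v$.
* **(b)** If $(u,v)$ is good, then $(N_G(u)\cap N_G(v)\cap U)\setminus W$ contains a $K_{r-1}$.
* **(c)** The set $U\setminus W$ contains a $K_r$. For every edge $ij$ of $\Gamma$, it also contains a $K_{r+1}$ meeting both $U_i$ and $U_j$.

For (a), there are at least $(1/2-8\sqrt\varepsilon-2\varepsilon)L>0$ choices of $c$.

For (c), apply Lemma 9 to the sets $U_p\setminus W$, $p\in[k]$. The required patterns exist by Proposition 7(a) and the definition of $\Gamma$.

For (b), suppose $u,v\in V_i$. Let $J$ be the set of indices $j$ with $d_{ij}>0$ that are not bad for $(u,v)$. By (P1),
$$|J|\ge\sum_jd_{ij}-\sqrt\varepsilon k\ge\delta_0k.$$
For each $j\in J$, choose a set $Z_j\subseteq(N_G(u)\cap N_G(v)\cap U_j)\setminus W$ of size $\sigma=\lceil\varepsilon L\rceil$. This is possible because $\zeta^2-8\sqrt\varepsilon-2\varepsilon\ge2\varepsilon$ by (6).

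The set $Z=\bigcup_{j\in J}Z_j$ has size at least $\varepsilon L>\alpha n$. By (P2), (P1) and (8),
$$2e(G[Z])\ge\sigma^2\sum_{j,p\in J}d_{jp}\ge\sigma^2|J|(|J|-\Delta)=\Big(1-\frac\Delta{|J|}\Big)|Z|^2\ge\Big(\rho+\frac\mu2\Big)|Z|^2.$$
Now $(\ast)$ gives (b).

**Step 3: absorbers.** A *chain of length $s$* from $u$ to $v$ consists of distinct vertices $u=x_0,x_1,\dots,x_s=v$ and disjoint $(r-1)$-cliques $C_1,\dots,C_s$ avoiding these vertices, such that
$$C_q\subseteq N_G(x_{q-1})\cap N_G(x_q)\qquad\text{for all }q\in[s].$$
Its *interior* $I$ is the set of its $rs-1$ vertices other than $u$ and $v$. The cliques $C_q\cup\{x_{q-1}\}$ form a $K_r$-factor of $G[I\cup\{u\}]$. The cliques $C_q\cup\{x_q\}$ form a $K_r$-factor of $G[I\cup\{v\}]$.

Let $S=\{u_1,\dots,u_r\}\subseteq U$, and let $W_0$ be any vertex set with $|W_0|\le\varepsilon L$. We construct an $(S,t)$-absorber in $U\setminus W_0$.

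Every new vertex will be chosen in $U$, avoiding $W_0$, $S$ and all earlier choices. At most $rt$ vertices will be chosen. So for large $n$ the set to be avoided always has size at most $2\varepsilon L$, and Step 2 applies throughout.

First use (c) to choose an $r$-clique $K=\{v_1,\dots,v_r\}$. For each $h\in[r]$, build a chain from $u_h$ to $v_h$ as follows.

1. Since $\Gamma$ is connected, it has a path $i_0,\dots,i_p$ with $0\le p<k$, $u_h\in U_{i_0}$ and $v_h\in U_{i_p}$. Put $a_0=u_h$ and $b_p=v_h$.
2. For $1\le q\le p$, use (c) to choose a $K_{r+1}$ containing vertices $b_{q-1}\in U_{i_{q-1}}$ and $a_q\in U_{i_q}$. Its other $r-1$ vertices form a clique in $N_G(b_{q-1})\cap N_G(a_q)$.
3. For $0\le q\le p$, use (a) to choose $c_q\in U_{i_q}$ forming good pairs with $a_q$ and $b_q$. Then use (b) to choose an $(r-1)$-clique in $N_G(a_q)\cap N_G(c_q)$ and another in $N_G(c_q)\cap N_G(b_q)$.

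The sequence $a_0,c_0,b_0,a_1,c_1,b_1,\dots,a_p,c_p,b_p$, together with these cliques, is a chain of length $3p+2\le3N$. Let $I_h$ be its interior.

Put $A_S=K\cup I_1\cup\dots\cup I_r$. Factors of the sets $I_h\cup\{v_h\}$ together form a $K_r$-factor of $G[A_S]$. The clique $K$ and factors of the sets $I_h\cup\{u_h\}$ together form a $K_r$-factor of $G[A_S\cup S]$.

The size of $A_S$ is a multiple of $r$ and is at most $3Nr^2=rt$. Using (c), add disjoint copies of $K_r$ until the size is exactly $rt$. This gives the required absorber.

It follows that a maximal family of disjoint $(S,t)$-absorbers in $G[U]$ covers more than $\varepsilon L$ vertices. It therefore has at least $\varepsilon L/(rt)\ge\gamma n\ge\gamma|U|$ members. Apply Lemma 10 to $F=G[U]$ to obtain a set $A\subseteq U$ with $|A|\le\gamma n\le\varepsilon n$.

**Step 4: completing the factor.** We cover the vertices outside $U$ one at a time by disjoint copies of $K_r$, each having its other $r-1$ vertices in $U\setminus A$. These copies and $A$ will together contain at most
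$$\varepsilon n+9r\sqrt\varepsilon n\le\mu n/2$$
vertices.

To cover $v\notin U$, let $Z$ be the set of its unused neighbours in $U\setminus A$. Then $|Z|\ge\delta_0n\ge\alpha n$. The minimum degree condition and (8) give
$$2e(G[Z])\ge|Z|\big(|Z|-(1-\delta_0-\mu)n\big)\ge(\rho+\mu/2)|Z|^2.$$
By $(\ast)$, the set $Z$ contains a $K_{r-1}$, as needed.

Delete $A$ and these copies of $K_r$. The remaining graph $G_1$ lies inside $U\setminus A$ and has $n_1\ge n/2$ vertices. It satisfies
$$\delta(G_1)\ge(1-\ell/r+\mu/2)n_1,\qquad\alpha_\ell(G_1)\le2\alpha n_1.$$
By Theorem 2, $G_1$ has a $K_r$-tiling whose uncovered set $R$ has size at most $\xi n_1\le\xi|U|$.

The vertices outside $A\cup R$ are now partitioned into copies of $K_r$. Since $r\mid n$, it follows that $r$ divides $|A\cup R|$. By the choice of $A$, the graph $G[A\cup R]$ has a $K_r$-factor. This completes a $K_r$-factor of $G$. ∎

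**Proof of the upper bound in Theorem 1.** Put $\rho=\varrho_\ell(r-1)$, and let $\alpha_0$ be the constant from Theorem 11. By the definition of $\varrho_\ell$, there is $\alpha_1\in(0,1)$ with the following property: for large $h$, every $h$-vertex graph with $\alpha_\ell\le\alpha_1h$ and at least $(\rho+\mu/2)h^2/2$ edges contains a $K_{r-1}$.

Take $\alpha=\alpha_0\alpha_1$. If $\alpha_\ell(G)\le\alpha n$ and $|Z|\ge\alpha_0n$, then $\alpha_\ell(G[Z])\le\alpha_1|Z|$. So for large $n$, the graph $G$ satisfies all hypotheses of Theorem 11 with the constant $\alpha_0$. ∎

## 5. Sharpness and explicit values

The following constructions are known; see [1, 2, 7, 13]. Fix arbitrarily small $\mu,\alpha>0$, and let $n$ be large and divisible by $r$.

**The term $1-\ell/r$.** Let $r>\ell$. Erdős and Rogers [5] constructed $K_{\ell+1}$-free graphs on $h$ vertices with $\alpha_\ell=o(h)$. Place such a graph on a set $X$ of $\lfloor(\ell/r+\mu)n\rfloor$ vertices. Make each of the remaining vertices adjacent to all other vertices.

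The resulting graph has minimum degree at least $(1-\ell/r-\mu)n$ and $\ell$-independence number $o(n)$. Each $K_r$ has at most $\ell$ vertices in $X$, so every $K_r$-tiling misses at least $\mu n-1$ vertices. This completes the proof of Theorem 2.

**The term $1/(2-\rho)$, where $\rho=\varrho_\ell(r-1)$.** If $\rho=0$, take two disjoint cliques of orders $n/2+O(1)$, neither order divisible by $r$.

Suppose $\rho>0$. Fix $0<c<\min\{\rho,\mu\}/3$, and put $\alpha'=c\alpha/4$. Take a $K_{r-1}$-free graph $H_0$ on $h_0\ge2/c$ vertices with
$$e(H_0)\ge(\rho-c)h_0^2/2,\qquad\alpha_\ell(H_0)\le\alpha'h_0.$$
Repeatedly delete a vertex whose degree is less than $\rho-2c$ times the current order. At most $(\rho-2c)h_0(h_0+1)/2$ edges are deleted, so at least $ch_0^2/4$ remain. The process therefore ends with a graph $H_1$ on $h_1\ge ch_0$ vertices with $\delta(H_1)\ge(\rho-2c)h_1$.

Let $H$ be a blow-up of $H_1$ on $h=\lfloor n/(2-\rho)\rfloor$ vertices, with classes as equal in size as possible. It is $K_{r-1}$-free, and for large $n$,
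$$\delta(H)\ge(\rho-3c)h,\qquad\alpha_\ell(H)\le\alpha'h_0\lceil h/h_1\rceil\le\alpha n/2.$$
Add a vertex $v$ whose neighbourhood is exactly $V(H)$. Then add a clique on $n-h-1$ further vertices, completely joined to $H$. The resulting graph $G$ has $\alpha_\ell(G)\le\alpha n/2+\ell\le\alpha n$ and
$$\delta(G)\ge\min\{h,\ n-h+(\rho-3c)h,\ n-2\}\ge\Big(\frac1{2-\rho}-\mu\Big)n.$$
No $K_r$ contains $v$. Together with the first construction, this completes the proof of Theorem 1. ∎

**Proof of Corollary 3.** We use three known results, each valid for all $t\ge1$.

* Erdős, Hajnal, Simonovits, Sós and Szemerédi [4] proved that $\varrho_\ell(t\ell+1)=1-1/t$.
* Liu, Reiher, Sharifzadeh and Staden [10, Corollary 1.2] proved that, for $1\le j\le\ell/2$,
$$\varrho_\ell(t\ell+j+1)\ge\frac{(t-1)(2\ell-j)+j}{t(2\ell-j)+j}.$$
* The same authors [10] proved that $\varrho_3(3t+2)=\frac{5t-4}{5t+1}$ and $\varrho_4(4t+2)=\frac{7t-6}{7t+1}$.

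Put $\kappa=1/(1-\varrho_\ell(r-1))$. Then
$$\frac1{2-\varrho_\ell(r-1)}=1-\frac1{\kappa+1},$$
so this term equals $\delta^*(r,\ell)$ exactly when $\kappa+1\ge r/\ell$. That inequality is immediate for $r\le\ell+1$.

Otherwise write $r=t\ell+s+2$ with $t\ge1$ and $0\le s\le\ell-1$. We use the fact that $\varrho_\ell(q)$ is nondecreasing in $q$.

If $s\le\ell-2$, the first result gives $\kappa+1\ge t+1\ge r/\ell$. If $s=\ell-1$ and $\ell\ge4$, the second result with $j=2$ gives
$$\kappa+1\ge t+1+\frac1{\ell-1}>\frac r\ell.$$
This proves part 1. In parts 2 and 3 we have $s\le\ell-2$, so $\delta^*(r,\ell)=1/(2-\varrho_\ell(r-1))$. Substituting the exact densities above gives the stated values. ∎
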